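\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rvac}{|0\rangle}
\newcommand{\tT}{\tilde T}
\newcommand{\hT}{\widehat T}

\begin{document}

\begin{center}
{\LARGE\bf Inversion symmetry of $\mathfrak{gl}(N)$-invariant Bethe vectors\\[2mm]
from the nested Bethe ansatz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
In a quantum integrable model with $\mathfrak{gl}(N)$-invariant $R$-matrix, off-shell Bethe
vectors can be built either from the monodromy matrix or from its transposed inverse.
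Liashyk, Pakuliak, Ragoucy, and Slavnov proved that the two constructions agree after a reversal
and a shift of the Bethe parameters. Their proof uses the currents of the Yangian double.
We derive the same identity, including its normalization, directly from the $RTT$-relation.
The proof is a short induction over $N$: a step of the nested Bethe ansatz commutes with the
inversion of the monodromy matrix, up to a shift, a scalar factor, and a conjugation.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz \cite{FST79}, the states of a quantum integrable model are produced
from a reference state by the entries of a monodromy matrix $T(u)$. The eigenvectors of the
Hamiltonian are found within a family of such states, the off-shell Bethe vectors. For
$\mathfrak{gl}(2)$ a Bethe vector is a single product of creation operators. For
$\mathfrak{gl}(N)$ it is a large sum of products, and its symmetries are far from evident.

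The first construction for $\mathfrak{gl}(N)$ was the recursion over the rank of Kulish and
Reshetikhin \cite{KR83}, known as the nested Bethe ansatz. Tarasov and Varchenko expressed its
result by a trace formula \cite{TV95,TV13}, see also \cite{BR08}. The same vectors arise as
projections of products of currents \cite{KP08,HLPRS17a}. Recently they were characterized by the
action of the entry $T_{1N}(u)$ and of the zero modes \cite{LPR26}.

The inverse of $T(u)$, transposed with respect to the anti-diagonal, is another monodromy matrix
$\hT(u)$. Its Bethe vectors turn out to be those of $T(u)$, with the sets of parameters reversed
and shifted. Liashyk and Slavnov \cite{LS18} proved this for $N=3$ by a recursion for the Bethe
vectors. The general case is the main theorem of Liashyk, Pakuliak, Ragoucy, and Slavnov
\cite{LPRS19}, and theirs is the only proof for all $N$ that we know of. It computes the normal
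ordered Gauss decomposition of $\hT(u)$ and then applies the theory of projections and composed
currents in the Yangian double.

Here we give an elementary proof of that theorem. A step of the nested Bethe ansatz replaces
$T(u)$ by a monodromy matrix $M(u)$ of size $N-1$. We show that the same step replaces $T(u)^{-1}$
by $M(u-c)^{-1}$, up to a scalar factor and a conjugation. The conjugating operator is exactly the
one that turns the creation operators of $T(u)^{-1}$ into those of $T(u)$. The theorem follows by
induction. Only the $RTT$-relation and the Yang--Baxter equation are used.

Several ingredients are known. The properties of the trace formula that we need come from
\cite{TV95,TV13,BR08}; for the behavior of Bethe vectors under transposition see
\cite{PRS17,HLPRS17b}. The commutation relations between $T(u)$ and its inverse are standard
\cite{Mol07}. Our lemma~\ref{L-inv} is a block analog, on a subspace, of the relations that start
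the induction in appendix~B of \cite{LPRS19}. A related reduction from $\mathfrak{gl}(N)$ to
$\mathfrak{gl}(N-1)$, also with a shift, occurs in Gombor's work on overlaps
\cite[section~3.2.2]{Gom21}. We include proofs of all the statements that we use.

Section~\ref{S-RTT} introduces the algebra and the notation. In section~\ref{S-BV} we define the
Bethe vectors and list their standard properties. The theorem is stated and proved in
section~\ref{S-main}. The appendix checks the standard properties.

\section{RTT-algebra and notation}\label{S-RTT}

Let $P$ be the permutation operator in $\mathbf C^N\otimes\mathbf C^N$, let $c\neq0$, and set
\begin{equation}\label{Rmat}
R(u,v)=1+g(u,v)P,\qquad g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v).
\end{equation}
Changing the sign of $c$ in any of these is the same as exchanging $u$ and $v$. We have
\begin{equation}\label{unit}
R(u,v)R(v,u)=f(u,v)f(v,u),\qquad f(u,v+c)=f(v,u)^{-1}.
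\end{equation}

A {\it monodromy matrix with constant $c$} is an $N\times N$ matrix series $T(u)=1+O(u^{-1})$,
with entries acting in a space $\cH$, such that
\begin{equation}\label{rtt}
R_{12}(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u,v).
\end{equation}
The subscripts here label auxiliary copies of $\mathbf C^N$. In terms of the entries,
\begin{equation}\label{comm}
[T_{ij}(u),T_{kl}(v)]=g(u,v)\bigl(T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)\bigr).
\end{equation}
The model is supposed to have a {\it pseudovacuum}, that is, a nonzero vector $\rvac\in\cH$ with
\begin{equation}\label{vac}
T_{ii}(u)\rvac=\lambda_i(u)\rvac,\qquad T_{ij}(u)\rvac=0\quad(i>j).
\end{equation}
Nothing else is required of $\cH$ or of the vacuum eigenvalues $\lambda_i(u)$.

For a matrix $X$ put $(X^\tau)_{ij}=X_{N+1-j,N+1-i}$, and define
\begin{equation}\label{hatT}
\tT(u)=T(u)^{-1},\qquad \hT(u)=\tT(u)^\tau .
\end{equation}
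Applying $\tau$ in both auxiliary spaces does not change $P$. Hence \eqref{rtt} gives
$X_1(u)X_2(v)R_{12}(u,v)=R_{12}(u,v)X_2(v)X_1(u)$ both for $X=T^\tau$ and for $X=\tT$.
Thus $T^\tau$ and $\tT$ are monodromy matrices with constant $-c$, and $\hT$ is a monodromy matrix
with constant $c$.

Multiplying \eqref{rtt} by $\tT_2(v)$ on the left and on the right, we get
$\tT_2(v)R_{12}(u,v)T_1(u)=T_1(u)R_{12}(u,v)\tT_2(v)$, or
\begin{equation}\label{mixed}
[T_{ij}(u),\tT_{kl}(v)]=g(u,v)\sum_{p=1}^N
\Bigl(\delta_{il}\,\tT_{kp}(v)T_{pj}(u)-\delta_{kj}\,T_{ip}(u)\tT_{pl}(v)\Bigr).
\end{equation}

\subsection{Notation}

We keep the conventions of \cite{LPRS19}. The Bethe parameters form a collection of finite,
possibly empty sets $\bar t=\{\bar t^1,\dots,\bar t^{N-1}\}$. The elements of $\bar t^s$ have
{\it color} $s$, and $\#\bar t$ is the total number of parameters. A shift of a set is applied to
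each of its elements. A set in place of an argument stands for a product, for instance
\begin{equation}
\lambda_i(\bar t^s)=\prod_{t\in\bar t^s}\lambda_i(t),\qquad
f(\bar t^{2},\bar t^1)=\prod_{v\in\bar t^{2}}\ \prod_{u\in\bar t^1}f(v,u).
\end{equation}
Empty products are equal to $1$.

\textsl{Remark.} We treat the Bethe parameters as independent formal variables. Once the rational
denominators are cleared, our formulas are identities between series in the inverse parameters.
In a model where $T(u)$ is a meromorphic function they therefore hold for generic complex values.
The scalars may be taken from any field containing $\mathbf C$. This allows us, at a step of the
nesting, to count the parameters of color $1$ among the scalars, by passing to iterated Laurent
series in their inverses.

\section{Bethe vectors}\label{S-BV}

In \cite[section~3]{LPRS19} a Bethe vector is the result of any of the equivalent standard
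constructions, normalized by its main term. We use the trace formula \cite{TV95,TV13}.

List the parameters as $t_1,\dots,t_n$, so that their colors satisfy $s_1\le\dots\le s_n$, and
attach the $k$-th auxiliary space to $t_k$. Set
\begin{equation}\label{bigR}
\RR=(\sR_{21}\sR_{31}\cdots\sR_{n1})(\sR_{32}\cdots\sR_{n2})\cdots(\sR_{n,n-1}),\qquad
\sR_{ji}=\frac{R_{ji}(t_j,t_i)}{f(t_j,t_i)^{\delta_{s_i,s_j}}}\,.
\end{equation}
The trace formula selects a single matrix entry in the auxiliary spaces:
\begin{equation}\label{trace}
\Phi_c[T](\bar t)=\bigl(T_1(t_1)\cdots T_n(t_n)\,\RR\bigr)^{s_1,\dots,s_n}_{s_1+1,\dots,s_n+1}\ \rvac .
\end{equation}
Here the upper indices label the row and the lower ones label the column. The off-shell Bethe
vector is
\begin{equation}\label{BV}
\BB[T](\bar t)=\frac{\Phi_c[T](\bar t)}
{\prod_{s=1}^{N-1}\lambda_{s+1}(\bar t^s)\,\prod_{s=1}^{N-2}f(\bar t^{s+1},\bar t^s)}\,.
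\end{equation}
The main term of $\Phi_c[T](\bar t)$ is $T_{N-1,N}(\bar t^{N-1})\cdots T_{12}(\bar t^1)\rvac$, with
coefficient $1$ (see the appendix). So \eqref{BV} has the normalization (3.1) of \cite{LPRS19}.
For a monodromy matrix with constant $-c$ we write $\Phi_{-c}$ for the vector \eqref{trace} with
$c$ replaced by $-c$.

\begin{lemma}\label{L-sym}
The vector $\Phi_c[T](\bar t)$ does not depend on the order in which the parameters of one color
are listed. Moreover,
\begin{equation}\label{flip}
\Phi_c[T](\bar t^1,\dots,\bar t^{N-1})=\Phi_{-c}[T^\tau](\bar t^{N-1},\dots,\bar t^1).
\end{equation}
\end{lemma}

\subsection{Nesting of Bethe vectors}

Let $N\ge2$, and let $W\subset\mathbf C^N$ be spanned by the basis vectors $e_2,\dots,e_N$. Denote
by $r(u,v)$ the restriction of $R(u,v)$ to $W\otimes W$. Introduce the row $B$, the square block
$D$, and the subspace $\cH_0\ni\rvac$ by
\begin{equation}\label{blocks}
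\begin{gathered}
B(u)=\bigl(T_{1j}(u)\bigr)_{j\ge2},\qquad D(u)=\bigl(T_{ij}(u)\bigr)_{i,j\ge2},\\
\cH_0=\{\psi\in\cH:\ T_{i1}(u)\psi=\delta_{i1}\lambda_1(u)\psi\ \text{ for all } i\}.
\end{gathered}
\end{equation}
For $j=1$ and $k\ge2$ the right-hand side of \eqref{comm} vanishes on $\cH_0$. Hence the entries of
$D(u)$ preserve $\cH_0$. By \eqref{comm}, $D(u)$ is a monodromy matrix of size $N-1$ on $\cH_0$.

Write $\bar t^1=\{t_1,\dots,t_a\}$ and $\bar t'=\{\bar t^2,\dots,\bar t^{N-1}\}$. The {\it nested
monodromy matrix} is
\begin{equation}\label{M}
M_0(u)=D_0(u)\,r_{0a}(u,t_a)\cdots r_{01}(u,t_1).
\end{equation}
Its auxiliary space is the copy of $W$ labeled by $0$, and its entries act in
$\cH'=W^{\otimes a}\otimes\cH_0$. We keep the labels $2,\dots,N$ for its rows and columns.

\begin{lemma}\label{L-nest}
The matrix $M(u)$ is a monodromy matrix with constant $c$. It has the pseudovacuum
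$\Omega=e_2^{\otimes a}\otimes\rvac$, with vacuum eigenvalues
$\lambda_2(u)f(u,\bar t^1),\lambda_3(u),\dots,\lambda_N(u)$, and
\begin{equation}\label{nest}
\Phi_c[T](\bar t)=B_1(t_1)\cdots B_a(t_a)\,\Phi_c[M](\bar t').
\end{equation}
Here the row $B_k$ is contracted with the $k$-th factor of $W^{\otimes a}$.
\end{lemma}

Lemmas~\ref{L-sym} and~\ref{L-nest} are standard and do not involve the inverse matrix. Both follow
by reordering the factors of $\RR$, as we recall in the appendix. In the normalization \eqref{BV}
the recursion reads
\begin{equation}\label{nestB}
\BB[T](\bar t)=\frac{B_1(t_1)\cdots B_a(t_a)}{\lambda_2(\bar t^1)\,f(\bar t^2,\bar t^1)}\ \BB[M](\bar t'),
\end{equation}
where $\bar t^2=\emptyset$ if $N=2$. It ends at a matrix of size $1$, whose only Bethe vector is
the pseudovacuum.

\subsection{Bethe vectors of the transposed inverse matrix}\label{S-hat}

The vector $\rvac$ is also a pseudovacuum for $\tT(u)$; this known fact is recovered in
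section~\ref{S-block}. Let $\tilde\lambda_i(u)$ be the corresponding vacuum eigenvalues. Then
$\rvac$ is a pseudovacuum for $\hT(u)$, with $\hat\lambda_i(u)=\tilde\lambda_{N+1-i}(u)$.
Definition \eqref{BV} therefore gives two families of vectors in $\cH$:
\begin{equation}
\BB(\bar t)=\BB[T](\bar t),\qquad \hat\BB(\bar t)=\BB[\hT](\bar t).
\end{equation}

\section{Correspondence between the two families}\label{S-main}

\begin{thm}[{\cite[theorem~4.1]{LPRS19}}]\label{T-main}
Let $\mu(\bar t)=\{\bar t^{N-1}-c,\ \bar t^{N-2}-2c,\ \dots,\ \bar t^1-(N-1)c\}$. Then
\begin{equation}\label{main}
\hat\BB(\bar t)=(-1)^{\#\bar t}\left(\prod_{s=1}^{N-2}f(\bar t^{s+1},\bar t^s)\right)^{-1}
\BB\bigl(\mu(\bar t)\bigr).
\end{equation}
\end{thm}

By \eqref{flip} it is enough to study the vectors built from $\tT(u)$. We first find how the blocks
of $\tT(u)$ act on $\cH_0$, and then compare the recursions for $T(u)$ and $\tT(u)$.

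\subsection{Blocks of the inverse monodromy matrix}\label{S-block}

A vector $\psi$ lies in $\cH_0$ exactly when $T(u)(e_1\otimes\psi)=\lambda_1(u)\,e_1\otimes\psi$.
This is equivalent to
\begin{equation}\label{col}
\tT_{i1}(u)\psi=\delta_{i1}\,\lambda_1(u)^{-1}\psi\quad\text{for all } i.
\end{equation}
Thus $T$ and $\tT$ define the same subspace $\cH_0$. Let $\tilde B(u)$ and $\tilde D(u)$ be the
blocks \eqref{blocks} of $\tT(u)$.

\begin{lemma}\label{L-inv}
The entries of $B(u)$ commute with those of $\tilde B(v)$ on the whole of $\cH$. On the subspace
$\cH_0$,
\begin{equation}\label{key}
\tilde B(u+c)\,D(u)=-\frac{B(u)}{\lambda_1(u+c)},\qquad
\tilde D(u+c)\,D(u)=\frac{\lambda_1(u)}{\lambda_1(u+c)}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $i=k=1$ and $j,l\ge2$ the right-hand side of \eqref{mixed} is zero, which is the first claim.
Now take $i=l=1$, $j\ge2$, and $v=u+c$ in \eqref{mixed}. Since $g(u,u+c)=-1$, the term
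$\tT_{k1}(u+c)T_{1j}(u)$ cancels between the two sides, leaving
\begin{equation*}
\sum_{p=2}^N\tT_{kp}(u+c)\,T_{pj}(u)
=\delta_{kj}\sum_{p=1}^N T_{1p}(u)\,\tT_{p1}(u+c)-T_{1j}(u)\,\tT_{k1}(u+c).
\end{equation*}
By \eqref{col}, the right-hand side acts on $\cH_0$ as
$\bigl(\delta_{kj}\lambda_1(u)-\delta_{k1}T_{1j}(u)\bigr)/\lambda_1(u+c)$. The cases $k=1$ and
$k\ge2$ are the two formulas \eqref{key}.
\end{proof}

In particular, $\tilde D(u)$ acts on $\cH_0$ as a scalar multiple of $D(u-c)^{-1}$. Together with
\eqref{col}, this shows by induction over $N$ that $\rvac$ is a pseudovacuum for $\tT(u)$, as
stated in section~\ref{S-hat}. The only vacuum eigenvalue that we need explicitly is
$\tilde\lambda_1(u)=\lambda_1(u)^{-1}$.

\subsection{Bethe vectors and induction over the rank}

Put $\bar x^s=\bar t^s+sc$ and define
\begin{equation}\label{Psi}
\Psi[T](\bar t)=\frac{\Phi_{-c}[T^{-1}](\bar x^1,\dots,\bar x^{N-1})}
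{\prod_{s=1}^{N-1}\tilde\lambda_s(\bar x^s)}\,.
\end{equation}

\begin{prop}\label{P-main}
For every monodromy matrix $T(u)$ with constant $c$ and with a pseudovacuum,
$\Psi[T](\bar t)=(-1)^{\#\bar t}\,\BB[T](\bar t)$.
\end{prop}

\begin{proof}
For $N=1$ both sides are equal to $\rvac$. For $N\ge2$ we show that $\Psi$ obeys the recursion
\eqref{nestB} with an extra sign $(-1)^a$. The proposition then follows by induction over $N$.

Apply lemma~\ref{L-nest} to $\tT(u)$, listing the parameters of color $1$ in the opposite order,
as lemma~\ref{L-sym} permits. The nested monodromy matrix $L$ of $\tT$ is then given by
\begin{equation}\label{L}
L_0(u+c)=\tilde D_0(u+c)\,r_{01}(t_1,u)\cdots r_{0a}(t_a,u).
\end{equation}
It acts in the same space $\cH'$ as $M$ and has the same pseudovacuum $\Omega$. Its vacuum
eigenvalues are $\ell_2(u+c)=\tilde\lambda_2(u+c)f(\bar t^1,u)$ and $\ell_s=\tilde\lambda_s$ for
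$s>2$. By \eqref{unit}, $\tilde\lambda_2(\bar x^2)=\ell_2(\bar x^2)f(\bar t^2,\bar t^1)$. Hence
\begin{equation}\label{nestPsi}
\Psi[T](\bar t)=\frac{\lambda_1(\bar t^1+c)}{f(\bar t^2,\bar t^1)}\,
\tilde B_a(t_a+c)\cdots\tilde B_1(t_1+c)\
\frac{\Phi_{-c}[L](\bar x^2,\dots,\bar x^{N-1})}{\prod_{s=2}^{N-1}\ell_s(\bar x^s)}\,.
\end{equation}

Consider the invertible operator
\begin{equation}\label{G}
G=D_1(t_1)\cdots D_a(t_a)
\end{equation}
on $\cH'$. By \eqref{vac}, $G\,\Omega=\lambda_2(\bar t^1)\,\Omega$. We claim that
\begin{align}
\lambda_1(\bar t^1+c)\,\tilde B_a(t_a+c)\cdots\tilde B_1(t_1+c)\,G
&=(-1)^a\,B_1(t_1)\cdots B_a(t_a),\label{GB}\\
L(u+c)&=\rho(u)\,G\,M(u)^{-1}\,G^{-1},\label{GL}
\end{align}
where $\rho(u)=f(u,\bar t^1)f(\bar t^1,u)\,\lambda_1(u)/\lambda_1(u+c)$.

To prove \eqref{GB}, recall that the entries of $D$ preserve $\cH_0$. So the first formula
\eqref{key} replaces $\lambda_1(t_1+c)\tilde B_1(t_1+c)D_1(t_1)$ by $-B_1(t_1)$. By
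lemma~\ref{L-inv} this factor commutes with the remaining $\tilde B_k$, and we move it to their
left. Now $\tilde B_2$ stands next to $D_2$, and we repeat the step.

To prove \eqref{GL}, insert \eqref{unit} and the second formula \eqref{key} into \eqref{L}:
\begin{equation*}
L_0(u+c)=\rho(u)\,\bigl(r_{0a}(u,t_a)\cdots r_{01}(u,t_1)\,D_0(u)\bigr)^{-1}.
\end{equation*}
The $RTT$-relation for $D$, used $a$ times, gives
$r_{0a}(u,t_a)\cdots r_{01}(u,t_1)\,D_0(u)\,G=G\,M_0(u)$, and \eqref{GL} follows.

We now substitute \eqref{GL} into the last fraction of \eqref{nestPsi}. For each Bethe parameter,
every term of the numerator contains one entry of $L$, and the denominator contains one vacuum
eigenvalue of $L$ at the same point. Therefore $\rho$ cancels. The conjugation leaves $G$ on the
left and $G^{-1}\Omega=\Omega/\lambda_2(\bar t^1)$ on the right. The arguments of $M^{-1}$ are
$\bar x^s-c=\bar t^s+(s-1)c$. These are the arguments required in $\Psi[M](\bar t')$, because
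$\bar t^s$ is the $(s-1)$-th set of $\bar t'$. Thus the fraction equals
$G\,\Psi[M](\bar t')/\lambda_2(\bar t^1)$, and \eqref{GB} yields
\begin{equation*}
\Psi[T](\bar t)=(-1)^a\,\frac{B_1(t_1)\cdots B_a(t_a)}{\lambda_2(\bar t^1)\,f(\bar t^2,\bar t^1)}\ \Psi[M](\bar t').
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{T-main}]
We have $\hT^{\,\tau}=\tT$ and $\hat\lambda_{s+1}=\tilde\lambda_{N-s}$. Hence \eqref{BV} and
\eqref{flip} give
\begin{equation*}
\hat\BB(\bar t)\,\prod_{s=1}^{N-2}f(\bar t^{s+1},\bar t^s)
=\frac{\Phi_{-c}[\tT](\bar t^{N-1},\dots,\bar t^1)}{\prod_{s=1}^{N-1}\tilde\lambda_s(\bar t^{N-s})}
=\Psi[T]\bigl(\mu(\bar t)\bigr),
\end{equation*}
since the $s$-th set of $\mu(\bar t)$ is $\bar t^{N-s}-sc$. Proposition~\ref{P-main} turns this
into \eqref{main}.
\end{proof}

\section*{Conclusion}

We have obtained the correspondence \eqref{main} within the nested Bethe ansatz, without Gauss
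coordinates, quantum minors, or the Yangian double. The proof accounts for each feature of the
formula. The reversal of the colors comes from the transposition. Each level of the nesting shifts
the spectral parameter by $c$, by \eqref{GL}. Each Bethe parameter contributes one sign, by
\eqref{GB}. The consequences for dual Bethe vectors and scalar products follow from \eqref{main} as
in \cite[section~5]{LPRS19}. We have not considered the $q$-deformed and supersymmetric analogs
mentioned in the conclusion of that paper.

\appendix

\section{Proof of lemmas~\ref{L-sym} and~\ref{L-nest}}

Abbreviate $T_k(t_k)$ to $T_k$. By \eqref{rtt}, $T_iT_j\sR_{ji}=\sR_{ji}T_jT_i$, so $\sR_{ji}$
exchanges two neighbors $i,j$ in a product of monodromy matrices. Read from left to right, the
factors of $\RR$ reverse the list $1,\dots,n$ by $n(n-1)/2$ such exchanges. Hence
\begin{equation}\label{TTR}
T_1\cdots T_n\,\RR=\RR\,T_n\cdots T_1.
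\end{equation}
Any two sequences of $n(n-1)/2$ exchanges that reverse the list are related by braid moves. By the
Yang--Baxter equation $\sR_{ji}\sR_{ki}\sR_{kj}=\sR_{kj}\sR_{ki}\sR_{ji}$, they all give the same
product $\RR$. Each statement below corresponds to a choice of this sequence.

\medskip\noindent
{\it Symmetry.} Let $s_k=s_{k+1}$. Start with the exchange of $k$ and $k+1$, so that
$\RR=\sR_{k+1,k}X$. Both $\sR_{k+1,k}$ and $\sR_{k,k+1}$ fix $e_i\otimes e_i$ and the dual
covector, for every $i$. In \eqref{trace} we can therefore move $\sR_{k+1,k}$ to the far left and
drop it, and insert $\sR_{k,k+1}$ on the far right. The factors $T_k$ and $T_{k+1}$ are now
exchanged, and $X\sR_{k,k+1}$ is the product \eqref{bigR} for the new list.

\medskip\noindent
{\it Transposition.} The factors of \eqref{bigR}, taken in the opposite order, also reverse the
list. So $\RR$ is unchanged when $\tau$ is applied in all auxiliary spaces. Applying this
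transposition to the right-hand side of \eqref{TTR}, we find
\begin{equation*}
\Phi_c[T](\bar t)=\bigl(T^\tau_n\cdots T^\tau_1\,\RR\bigr)^{N-s_1,\dots,N-s_n}_{N-s_1+1,\dots,N-s_n+1}\ \rvac .
\end{equation*}
Now number the parameters and the spaces backwards, and give $t_k$ the color $N-s_k$. The sequence
of exchanges is replaced by its mirror image, which again reverses the list. Each factor of $\RR$
now has the parameter with the smaller number as its first argument, which amounts to $c\to-c$.
This proves \eqref{flip}, and with it lemma~\ref{L-sym}. \qed

\medskip\noindent
{\it Nesting.} By the Yang--Baxter equation, $r_{0k}(u,t_k)$ is a monodromy matrix acting in the
$k$-th copy of $W$. It has the pseudovacuum $e_2$, with eigenvalues $f(u,t_k),1,\dots,1$. The
factors of \eqref{M} have mutually commuting entries, so their product satisfies the
$RTT$-relation. Each of them is triangular on its own pseudovacuum, so $\Omega$ is a pseudovacuum
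for $M(u)$ and the eigenvalues multiply.

To reverse the list, first carry each of $a+1,\dots,n$ past $a,\dots,1$, and then reverse the two
groups separately. This gives
\begin{equation}\label{split}
\RR=(\sR_{a+1,a}\cdots\sR_{a+1,1})\cdots(\sR_{na}\cdots\sR_{n1})\ \RR_{>a}\,\RR_{\le a},
\end{equation}
where $\RR_{>a}$ and $\RR_{\le a}$ are the products \eqref{bigR} for $\bar t'$ and for $\bar t^1$.
The factor $\RR_{\le a}$ fixes $e_2^{\otimes a}$ and drops out of \eqref{trace}. All the column
indices in \eqref{trace} are at least $2$, and the $R$-matrices preserve $W^{\otimes n}$. So we may
replace $R$ by $r$. In view of the row indices, we may also replace $T_k$ by $B_k$ for $k\le a$ and
by $D_k$ for $k>a$. For each $j>a$, the bracket $r_{ja}\cdots r_{j1}$ commutes with
$D_{j+1},\dots,D_n$ and joins $D_j$ to form $M_j(t_j)$. The operator in \eqref{trace} becomes
\begin{equation*}
B_1(t_1)\cdots B_a(t_a)\ M_{a+1}(t_{a+1})\cdots M_n(t_n)\,\RR_{>a}.
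\end{equation*}
This proves \eqref{nest}, and with it lemma~\ref{L-nest}. \qed

\medskip\noindent
{\it Main term.} It remains to compare the normalization with that of \cite{LPRS19}. The main term
is the term without creation operators $T_{ij}$, $j-i>1$. In \eqref{nest} it can only come from the
component of $\Phi_c[M](\bar t')$ along $e_2^{\otimes a}$. Let \eqref{split} act on the column
vector of \eqref{trace}. After $\RR_{>a}$, the spaces $j>a$ carry indices at least $3$, and each of
them next meets the space $1$. If the permutation is taken in any $\sR_{j1}$, the space $1$ ends up
with an index at least $3$. So only the identity terms of the $\sR_{j1}$ contribute, and the same
argument applies in turn to the spaces $2,\dots,a$. The component in question is therefore
$\Phi_c[D](\bar t')$. By induction, the main term of $\Phi_c[T](\bar t)$ is
$T_{12}(\bar t^1)\cdots T_{N-1,N}(\bar t^{N-1})\rvac$. Applying this result to the right-hand side
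of \eqref{flip}, we obtain it in the ordering of \cite{LPRS19}, namely
$T_{N-1,N}(\bar t^{N-1})\cdots T_{12}(\bar t^1)\rvac$, again with coefficient $1$.

\end{document}
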